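# Sharp Sobolev thresholds for small data global existence in the semilinear de Sitter model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\phi_{tt}-e^{-2t}\Delta\phi+n\phi_t+m^2\phi=|\phi|^p$ on $\mathbb R^n$, where $n\ge2$, $m>0$ and $p>1$. If $n\le11$ or $p\ge2$, we prove that small data global existence holds in $H^\sigma\times H^{\sigma-1}$ if and only if
$$\max\Big\{\frac12,\ \frac n2-\frac2{p-1}\Big\}\le\sigma<p+\frac32,$$
with no upper bound when $p$ is an even integer. Both bounds are necessary in every dimension. In the energy space we obtain, for all $n$ and $m$, global existence with the linear decay rate in the optimal range $1<p\le\frac{n+2}{n-2}$.

## 1. Introduction

Let $n\ge2$, $m>0$, $p>1$ and $F(\phi)=|\phi|^p$. Write $\vec\phi=(\phi,\phi_t)$ and $\mathcal H^\sigma=H^\sigma(\mathbb R^n)\times H^{\sigma-1}(\mathbb R^n)$. We consider real solutions of
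$$L\phi:=\phi_{tt}-e^{-2t}\Delta\phi+n\phi_t+m^2\phi=F(\phi),\qquad \vec\phi(0)=U=(f,g).\tag{1.1}$$
Solutions of $L\phi=0$ decay in $\mathcal H^\sigma$ at the rate $e^{-\kappa t}$, where
$$\kappa=\frac n2-\max\Big\{\frac12,\ \operatorname{Re}\sqrt{n^2/4-m^2}\Big\}>0 .$$

### Previous results

Small data global existence is known in the following situations.

- Yagdjian [Y1, Y2] and Galstian–Yagdjian [GY] treat $\sigma>n/2$ and nonlinearities that are Lipschitz on $H^\sigma$.
- Nakamura [N] treats $\sigma=1$, large mass and $1+\frac4n\le p\le\frac n{n-2}$.
- On asymptotically de Sitter spaces, Baskin [B1, B2] treats particular powers at conformal or large mass. Hintz–Vasy [HV] treat, among others, polynomial nonlinearities.
- Ebert–Reissig [ER] consider all $m>0$. For data in $H^\sigma\times L^2$ with $\frac12<\sigma\le1$, they require $1+\frac\sigma\kappa<p\le\frac n{n-2\sigma}$. This range is empty for small $m$ when $n\ge3$. For $\sigma>1$ they require at least $p>\max\{2,\sigma\}$ and $(n-2\sigma)(p-1)\le2$. They point out that for each $n\ge5$ their results leave a gap of powers.
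- For $m>n/2$, Nakamura–Yoshizumi [NY] allow $p$ close to $1$. They assume $\sigma>1$, $(n-2\sigma)(p-1)\le2$ and, unless $p$ is even, $\sigma<p+1$.

### New results

Put
$$s_c=\frac n2-\frac2{p-1},\qquad \sigma_*=\max\Big\{\frac12,s_c\Big\},\qquad \sigma^*=\begin{cases}\infty,&p\in2\mathbb N,\\ p+\frac32,&\text{otherwise,}\end{cases}$$
$$q=\frac{2(n+1)}{n-1},\qquad \bar q=\max\Big\{q,\frac{(n+1)(p-1)}2\Big\},\qquad dV=e^{nt}\,dt\,dx .$$
A *weak solution* on $[0,T)$ is a function $\phi\in L^p_{\rm loc}([0,T)\times\mathbb R^n)$ such that
$$\iint(\phi\,L\psi-|\phi|^p\psi)\,dV=\int\big(g\,\psi(0)-f\,\psi_t(0)\big)\,dx\tag{1.2}$$
for all $\psi\in C_c^\infty([0,T)\times\mathbb R^n)$. It is an *$\mathcal H^\sigma$-solution* if also $\vec\phi\in C([0,T);\mathcal H^\sigma)$ and $\phi\in L^{\bar q}_{\rm loc}([0,T)\times\mathbb R^n)$. The last condition is the usual Strichartz uniqueness class.

Fix $\chi\in C_c^\infty(B(0,4))$ equal to $1$ on $B(0,3)$. Set $\chi_z=\chi(\cdot-z)$ and
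$$\|U\|_{\sigma,\rm ul}=\sup_z\|\chi_zU\|_{\mathcal H^\sigma}\lesssim\|U\|_{\mathcal H^\sigma}.$$

**Theorem 1.**

**(a)** Let $\sigma_*\le\sigma<\sigma^*$. If $p<2$, assume also
$$\sigma+(p-1)\Big(\frac n2-\sigma\Big)<\frac{3p+5}2.\tag{$*$}$$
There is $\varepsilon>0$ such that every $U\in\mathcal H^\sigma$ with $\|U\|_{\sigma,\rm ul}\le\varepsilon$ has a unique global $\mathcal H^\sigma$-solution.

**(b)** Let in addition $\frac12<\beta\le\sigma$ and $\beta<p$. If $\varepsilon$ is small enough, this solution satisfies
$$\|\vec\phi(t)\|_{\mathcal H^\beta}\le Ce^{-\kappa t}\|U\|_{\mathcal H^\beta}.$$

**(c)** If $\sigma<\sigma_*$, there are $C_c^\infty$ data, arbitrarily small in $\mathcal H^\sigma$, with no global weak solution.

**(d)** If $\sigma\ge\sigma^*$, there are compactly supported data, arbitrarily small in $\mathcal H^\sigma$, with no $\mathcal H^\sigma$-solution on any interval $[0,T)$.

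Condition $(*)$ is automatic if $s_c\le\sigma<\frac{3p+1}2$, since its left side is then at most $\sigma+2$. It is also automatic if $n\le11$, $p<2$ and $\sigma<p+\frac32$. In that case the left side minus the right side is less than $-(2-p)(\frac52-p)$.

Say that GE$(\sigma)$ holds if all sufficiently small data in $\mathcal H^\sigma$ have global $\mathcal H^\sigma$-solutions.

**Corollary 2.** Let $m>0$ be arbitrary.

1. If $n\le11$ or $p\ge2$, then GE$(\sigma)$ holds if and only if $\sigma_*\le\sigma<\sigma^*$.
2. For every $n\ge2$, GE$(1)$ holds if and only if $(n-2)(p-1)\le4$. Small solutions then satisfy $\|\vec\phi(t)\|_{\mathcal H^1}\lesssim e^{-\kappa t}\|U\|_{\mathcal H^1}$.
3. If $n\le10$, then GE$(\sigma_*)$ holds for every $p>1$. If $n=11$, then GE$(\sigma)$ holds for some $\sigma$ if and only if $p\notin(2,3]$.

For part 3, note that $s_c<p+\frac32$ means $(p-1)+\frac2{p-1}>\frac{n-5}2$, and the left side is at least $2\sqrt2$.

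Theorem 1 contains all the small data existence and decay statements of [ER] for $n\ge2$, and removes their factor $1+t$ at $m=n/2$. Corollary 2 closes their gaps for $n\le10$ and shows that a true gap appears at $n=11$. The only case of GE$(\sigma)$ left undecided is the one where $\sigma_*\le\sigma<\sigma^*$, $p<2$ and $(*)$ fails. This forces $n\ge12$ and $\sigma\ge\frac{3p+1}2$.

**Sources of the method.** The local theory follows the Strichartz approach of Lindblad–Sogge [LS]; see Shao–Wang [SW] for supercritical powers in flat space. The value $\frac12$ is the linear regularity threshold at a horizon known from Vasy [V] and [HV]. That $|u|^p$ has almost $p+\frac1r$ derivatives in $L^r$ goes back to Bourdaud–Meyer [BM] and Kateb [K]. Pineau–Taylor [PT] used this fact to find optimal upper thresholds for Schrödinger and heat equations, and they discuss wave equations informally. We prove the version we need in Section 3. Part (c) uses the test function method [MP] with a test function adapted to the cosmological horizon.

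## 2. Linear estimates

Let $P_j$ be the Fourier multiplier $\varphi(2^{-j}\xi)$, where $\varphi$ is smooth, radial, equal to $1$ for $|\xi|\le1$ and supported in $|\xi|\le2$. Put
$$Q_0=I,\qquad Q_j=I-P_{j-1}\ \ (j\ge1),\qquad \Delta_j=Q_j-Q_{j+1}.$$
The Besov space $B^s_r=B^s_{r,2}$ has norm $\|(2^{js}\|\Delta_ju\|_r)_j\|_{\ell^2}$. For $s>0$ one may replace $\Delta_j$ by $Q_j$. For $2\le r<\infty$ we have $B^0_r\subset L^r$ and $L^{r'}\subset B^0_{r'}$.

We use two changes of variables. The rescaling
$$\phi^{[k]}(t,y)=\phi(k+t,e^{-k}y)$$
commutes with $L$ and preserves $dV$. The substitution $\tau=e^{-t}$, $\phi=\tau^{(n-1)/2}u$ turns $L\phi=R$ into
$$u_{\tau\tau}-\Delta u+\mu\tau^{-2}u=\tilde R:=\tau^{-(n+3)/2}R,\qquad \mu=m^2-\tfrac{n^2-1}4.\tag{2.1}$$
In particular, signals travel a distance at most $e^{-s}-e^{-t}$ between times $s$ and $t$.

### Strichartz estimates

Call $(a,b)$ *admissible* if $2\le a\le\infty$, $2\le b<\infty$ and $\frac1a\le\frac{n-1}2(\frac12-\frac1b)$. Put $\gamma(a,b)=\frac n2-\frac nb-\frac1a$. The pairs $(q,q)$ and $(\bar q,\bar q)$ are admissible, and
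$$\gamma(q,q)=\tfrac12,\qquad\gamma(\bar q,\bar q)=\sigma_*,\qquad \frac{p-1}{\bar q}+\frac1q\le\frac2{n+1}+\frac1q=\frac1{q'}.\tag{2.2}$$

Let $(a_i,b_i)$ be admissible, $\gamma_i=\gamma(a_i,b_i)$ and $I_j=[2^{-j}/e,1]$. Solutions of (2.1) satisfy
$$\begin{aligned}\sup_{I_j}\big(\|\Delta_ju\|_2+2^{-j}\|\Delta_ju_\tau\|_2\big)&+2^{-j\gamma_1}\|\Delta_ju\|_{L^{a_1}(I_j;L^{b_1})}\\&\lesssim\|\Delta_j\vec\phi(0)\|_{\mathcal H^0}+2^{j(\gamma_0-1)}\|\Delta_j\tilde R\|_{L^{a_0'}(I_j;L^{b_0'})}.\end{aligned}\tag{2.3}$$
For $\mu=0$ this is the Strichartz estimate [KT], or the energy and Bernstein inequalities if $j=0$. In general, put $\mu\tau^{-2}\Delta_ju$ in $L^1L^2$ and use Gronwall's inequality, noting that $\int_{I_j}2^{-j}\tau^{-2}d\tau\le e$.

Summing in $j$ gives, on $0\le t\le1$,
$$\|\vec\phi\|_{C\mathcal H^\sigma}+\|\phi\|_{L^{a_1}B^{\sigma-\gamma_1}_{b_1}}\lesssim\|\vec\phi(0)\|_{\mathcal H^\sigma}+\|L\phi\|_{L^{a_0'}B^{\sigma-1+\gamma_0}_{b_0'}},\tag{2.4}$$
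and in particular
$$\|\vec\phi\|_{C\mathcal H^{1/2}}+\|\phi\|_{L^q}\lesssim\|\vec\phi(0)\|_{\mathcal H^{1/2}}+\|L\phi\|_{L^{q'}}.\tag{2.5}$$

**Lemma 3 (uniqueness).** Two weak solutions that lie in $L^{\bar q}$ of a backward light cone of finite height, and have the same data on its base, agree on the cone.

*Proof.* Their difference satisfies $|Lw|\le V|w|$ with $V\in L^{(n+1)/2}$. Finite propagation speed and (2.5) give $\|w\|_q\lesssim\|V\|_{(n+1)/2}\|w\|_q$ on any slab of the cone at whose bottom $\vec w$ vanishes. Cut the cone into finitely many slabs on which the norm of $V$ is small. ∎

### Localization

By Plancherel's theorem,
$$\|U\|^2_{\mathcal H^\sigma}\approx\int\|\chi_zU\|_{\mathcal H^\sigma}^2\,dz.\tag{2.6}$$
Here, and in $\|\cdot\|_{\sigma,\rm ul}$, any other nonzero cutoff gives an equivalent norm. With $K_z=[0,1]\times B(z,1)$, define
$$\|w\|_{\mathcal X}^2=\int\|w\|^2_{L^q(K_z)}dz,\qquad \|w\|_{\mathcal Y}^2=\int\|w\|^2_{L^{q'}(K_z)}dz,\qquad\|w\|_{\mathcal Z}=\sup_z\|w\|_{L^{\bar q}(K_z)}.$$
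By (2.2), $\||v|^{p-1}w\|_{\mathcal Y}\lesssim\|v\|_{\mathcal Z}^{p-1}\|w\|_{\mathcal X}$.

Apply (2.5) with data $\chi_z\vec w(0)$ and source $\chi_zLw$, square, and integrate in $z$. Finite propagation speed gives
$$\|\vec w\|_{C\mathcal H^{1/2}}+\|w\|_{\mathcal X}\lesssim\|\vec w(0)\|_{\mathcal H^{1/2}}+\|Lw\|_{\mathcal Y}.\tag{2.7}$$

### Decay

Put $E_\phi(t,\xi)=|\hat\phi(t,\xi)|+\langle e^{-t}\xi\rangle^{-1}|\hat\phi_t(t,\xi)|$.

**Lemma 4.** If $L\phi=0$ and $s\le t$, then $E_\phi(t,\xi)\lesssim e^{-\kappa(t-s)}E_\phi(s,\xi)$. If $|\xi|\ge e^t$, this holds with $\frac{n-1}2$ in place of $\kappa$.

*Proof.* As a function of $z=e^{-t}|\xi|$, $\hat u$ satisfies $\hat u_{zz}+(1+\mu z^{-2})\hat u=0$. Since $z^{-2}$ is integrable on $[1,\infty)$, the quantity $|\hat u|+|\hat u_z|\approx e^{(n-1)t/2}E_\phi$ varies there by a bounded factor. This proves the second assertion.

For $z\le1$, compare with $y''+ny'+m^2y=0$. Its fundamental matrix is $O(e^{-\kappa t})$, because a double root occurs only at $-n/2<-\kappa$. The perturbation $e^{-2t}|\xi|^2$ has time integral at most $\frac12$ on this region, so Gronwall's inequality gives the rate $\kappa$. Combine the two regions, using $\kappa\le\frac{n-1}2$. ∎

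For the free solution $\phi$ with data $U$, let $T_kU$ be the data of $\phi^{[k]}$ at time $0$. Then $T_k=T_1^k$.

**Lemma 5.** If $0<\delta<\min\{\kappa,\sigma-\frac12\}$, then $\|T_kU\|_{\sigma,\rm ul}\lesssim e^{-\delta k}\|U\|_{\sigma,\rm ul}$.

*Proof.* On $B(z,1)$, $T_kU$ depends only on $U$ on $B(e^{-k}z,1)$. So it suffices to prove the bound with $\|U\|_{\mathcal H^\sigma}$ on the right.

By Lemma 4, the frequencies $|\xi|\ge e^k$ of $U$ contribute to $\|T_kU\|^2_{\mathcal H^\sigma}$ at most
$$Ce^{nk}\int_{|\xi|\ge e^k}|e^{-k}\xi|^{2\sigma}E_\phi(k,\xi)^2\,d\xi\lesssim e^{(1-2\sigma)k}\|U\|_{\mathcal H^\sigma}^2 .$$
For $|\xi|\le e^k$, applying Lemma 4 before and after the time $\log^+|\xi|$ gives
$$E_\phi(k,\xi)\lesssim(e^{-k}\langle\xi\rangle)^{\delta}\langle\xi\rangle^{-(n-1)/2}E_\phi(0,\xi).$$
By Cauchy–Schwarz and $\delta<\sigma-\frac12$, the integral of the right side is $O(e^{-\delta k}\|U\|_{\mathcal H^\sigma})$. This bounds the low frequency part of $T_kU$, and each of its derivatives, in $L^\infty$. ∎

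## 3. A composition estimate

**Lemma 6.** Let $X,Y,Z$ be Banach function norms on functions of $x$, or of $(t,x)$, that are invariant under translations in $x$ and satisfy
$$\||v|^{p-1}w\|_Y\le C_0\|v\|_Z^{p-1}\|w\|_X.$$
Let $s>0$, and assume one of the following:

1. $s<p$.
2. $p$ is an even integer.
3. $(X,Y,Z)=(L^{r_1},L^r,L^{r_2})$ on $\mathbb R^n$, with $1<r\le r_1<\infty$, $r\le r_2\le\infty$, $\frac1r=\frac1{r_1}+\frac{p-1}{r_2}$, and $s<p+\frac1r$.

Then for real $u\in X\cap Z$ and $j\ge0$,
$$\|Q_jF(u)\|_Y\lesssim\|u\|_Z^{p-1}\sum_{i=0}^j2^{-s(j-i)}\|Q_iu\|_X.\tag{3.1}$$
In case 1 the constant depends on the norms only through $C_0$.

*Proof.* The case $j=0$ is immediate. For $j\ge1$ put $u_i=\Delta_iu$ and $v=P_{j-1}u=\sum_{i<j}u_i$. Since
$$\|F(u)-F(v)\|_Y\lesssim\|u\|_Z^{p-1}\|Q_ju\|_X,$$
it suffices to estimate $Q_jF(v)$. Choose parameters as follows.

- In case 1, $\rho=N=p$.
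- In case 2, $\rho=N>\max\{s,1\}$.
- In case 3, $\max\{s,p,1+\frac1r\}<\rho<p+\frac1r$ and $N=\rho-1$.

Fix an integer $M>\rho$ and a coordinate vector $\mathbf e$. Derivatives below are taken along $\mathbf e$, and $D_hw=w(\cdot+h\mathbf e)-w$.

*Step 1: majorants.* Let $u_i^*(x)=\sup_{y\in\mathbb R}\langle2^iy\rangle^{-N}|u_i(x+y\mathbf e)|$ be the one-dimensional Peetre maximal function. On each line, $u_i$ is reproduced by convolution with a Schwartz kernel at scale $2^{-i}$. Hence
$$|u_i^{(k)}(x+y\mathbf e)|\lesssim2^{ik}\langle2^iy\rangle^Nu_i^*(x),\tag{3.2}$$
and, by Hölder's inequality, for $1\le b<\infty$,
$$u_i^*(x)^b\lesssim\int2^i\langle2^iy\rangle^{-Nb}|u_i(x+y\mathbf e)|^b\,dy .$$
It follows that $\|u_i^*\|\lesssim\|u_i\|$ in both $X$ and $Z$. In cases 1 and 2, take $b=1$ and use $N>1$. In case 3, take $b=r_1,r_2$ and use $N>1/r$; the case $r_2=\infty$ is trivial.

With $\eta=1-s/\rho>0$, define
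$$A=|v|+\sum_{i<j}2^{-\eta(j-i)}u_i^*,\qquad G=2^{j\rho}\sum_{i<j}2^{-s(j-i)}u_i^*.$$
Then
$$\|A\|_Z\lesssim\|u\|_Z,\qquad\|G\|_X\lesssim2^{j\rho}\sum_{i\le j}2^{-s(j-i)}\|Q_iu\|_X.\tag{3.3}$$

*Step 2: normalization at a point.* Fix $x$. We may assume $A(x),G(x)>0$, since otherwise $v$ vanishes on the line through $x$. Put
$$\ell=(A(x)/G(x))^{1/\rho},\qquad w(y)=v(x+\ell y\mathbf e)/A(x).$$
We have $u_i^*\le2^{\eta(j-i)}A$ and $2^{i\rho}u_i^*\le2^{-\rho\eta(j-i)}G$. For $1\le k<\rho$, their geometric mean with weights $1-k/\rho$ and $k/\rho$ gives
$$2^{ik}u_i^*\le2^{-\eta(j-i)/\rho}A\ell^{-k}.$$
Thus the Taylor polynomial $P(y)=\sum_{k<\rho}c_ky^k$ of $w$ at $0$ has coefficients $O(1)$.

The corresponding Taylor remainder of $u_i$ is $O((2^i|y|)^\rho u_i^*(x))$. For $2^i|y|\le1$ this is Taylor's formula. Otherwise it follows from (3.2) and $N\le\rho$. In case 3 the same argument applies to $u_i'$ with exponent $\rho-1=N$. Since $\sum_{i<j}2^{i\rho}u_i^*\le G$, we obtain for all real $y$
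$$|w-P|\lesssim|y|^\rho,\qquad\text{and in case 3}\quad|w'-P'|\lesssim|y|^{\rho-1}.\tag{3.4}$$

*Step 3: polynomials.* Let $0<H\le1$. In case 2, $F(P)$ is a polynomial with bounded coefficients, so $|D_H^MF(P)(0)|\lesssim H^M\le H^\rho$. In cases 1 and 3 we have $p\le\rho\le2p$, and we claim
$$|D_H^MF(P)(0)|\lesssim H^\rho\big(1+|c_0|^{p-\rho}|c_1|^\rho\big).\tag{3.5}$$
The last product is read as $0$ if $c_1=0$, and it is $O(1)$ in case 1.

Let $d=c\min\{|c_0|/|c_1|,|c_0|^{1/2}\}$, with $d=0$ if $c_0=0$. For a small constant $c$, we have $|P(z)-c_0|\le|c_0|/2$ on the complex disc $|z|\le d$. If $MH\le d/2$, Cauchy's estimate for $(\pm P)^p$ bounds the left side of (3.5) by
$$C|c_0|^p(H/d)^M\lesssim H^\rho\big(|c_0|^{p-\rho}|c_1|^\rho+|c_0|^{p-\rho/2}\big).$$
If $MH>d/2$, then $|c_0|\lesssim|c_1|H+H^2$, and the left side is $O((|c_1|H+H^2)^p)$. When $|c_1|\le H$, this is $O(H^{2p})=O(H^\rho)$. When $|c_1|>H$, we have $|c_0|\lesssim|c_1|H$, so $(|c_1|H)^p\lesssim|c_0|^{p-\rho}(|c_1|H)^\rho$. This proves (3.5).

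*Step 4: a pointwise bound.* Let $W=|v|^{p-\rho}|v'|^\rho$ in case 3, and $W=0$ otherwise. For every $h>0$,
$$|D_h^MF(v)(x)|\lesssim h^\rho\Big(G(x)\sum_{l=0}^MA(x+lh\mathbf e)^{p-1}+W(x)\Big).\tag{3.6}$$
For $h\le\ell$, this follows from (3.4) and Step 3 with $H=h/\ell$, because $A^p\ell^{-\rho}=A^{p-1}G$. For $h>\ell$, (3.4) gives $|v(x+lh\mathbf e)|\lesssim h^\rho G(x)$, and we estimate each term of the difference separately.

*Step 5: in case 3, $\|W\|_r\lesssim\|A^{p-1}G\|_r$.* Work on one line. The function $v'$ tends to zero at both ends of each component of $\{v'\ne0\}$. Starting at any point of a component and moving in both directions, divide it into consecutive compact intervals $J$ with $\max_J|v'|=2\min_J|v'|$.

On $J$ the function $v$ is monotone, with slope of constant size. Since $(\rho-p)r<1$, integration gives
$$\int_JW^r\lesssim\int_J\big(|v'|^p|J|^{p-\rho}\big)^r.$$
For $x\in J$, use the normalization of Step 2 and put $\lambda=|J|/\ell$. Then
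$$|v'(x)|^p|J|^{p-\rho}=A(x)^{p-1}G(x)\,|c_1|^p\lambda^{p-\rho}.$$
We claim $|c_1|^p\lambda^{p-\rho}\lesssim1$. This is clear if $\lambda\ge1$. If $\lambda<1$, then $w'$ oscillates by at least $|c_1|/2$ on an interval of length $\lambda$ containing $0$. By (3.4), $|c_1|\lesssim\lambda^{\min\{1,\rho-1\}}$. The claim follows because $p\min\{1,\rho-1\}\ge\rho-p$. Summing over $J$ and integrating over the lines completes this step.

*Step 6: conclusion.* By (3.6) and Step 5,
$$\|D_h^MF(v)\|_Y\lesssim h^\rho\|A\|_Z^{p-1}\|G\|_X.$$
For $l\ge1$ and $h=2^{-l}$, the sum $\sum_{\nu=1}^n|e^{ih\xi_\nu}-1|^{2M}$ is bounded below on the support of the symbol of $\Delta_l$. So $\Delta_l$ is a sum, over the coordinate directions, of $D_h^M$ composed with convolutions whose kernels are uniformly bounded in $L^1$. Summing over $l\ge j$ and using (3.3) gives (3.1). ∎

**Corollary 7.** Let $1<r\le2\le r_1<\infty$, $2\le r_2\le\infty$ and $\frac1{r_1}+\frac{p-1}{r_2}\le\frac1r$. Let $s>0$, and assume $s<p+\frac1r$ unless $p$ is even. If $u$ is supported in a ball of radius $5$, then
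$$\|F(u)\|_{B^s_r}\lesssim\|u\|_{r_2}^{p-1}\|u\|_{B^s_{r_1}}.$$

*Proof.* Since $u$ has bounded support, we may lower $r_1$ until the Hölder relation is an equality. Apply (3.1) with a slightly larger $s$, and then Young's inequality on $\ell^2$. ∎

## 4. The solution on a unit time interval

**Proposition 8.** Let $\sigma>\frac12$ satisfy the hypotheses of Theorem 1(a). If $U\in\mathcal H^\sigma$ and $\|U\|_{\sigma,\rm ul}$ is small, there is an $\mathcal H^\sigma$-solution $\phi\in\mathcal X$ on $[0,1]$ with
$$\|\phi\|_{\mathcal Z}\lesssim\|U\|_{\sigma,\rm ul},\qquad\|\vec\phi(1)-\vec\phi_{\rm lin}(1)\|_{\sigma,\rm ul}\lesssim\|U\|_{\sigma,\rm ul}^p.$$
Here $\phi_{\rm lin}$ is the free solution with data $U$.

*Proof.* Let $\|\phi\|_S$ be the sum of the norms $\|\phi\|_{L^aB_b^{\sigma-\gamma(a,b)}}$ over $(\infty,2)$, $(q,q)$, $(\bar q,\bar q)$ and, in Case III below, two further admissible pairs. It controls the $L^q$ and $L^{\bar q}$ norms. We claim that for a suitable admissible pair $(a_0,b_0)$,
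$$\|F(\phi)\|_{L^{a_0'}B^{s}_{b_0'}}\lesssim\|\phi\|_S^p,\qquad s=\sigma-1+\gamma_0,\tag{4.1}$$
whenever $\phi$ is supported in $[0,1]\times B(z,5)$.

*Case I: $\sigma<p+1$, or $p$ is even.* Take $(a_0,b_0)=(q,q)$, so that $s=\sigma-\frac12$. Unless $p$ is even, $s<p+\frac12<p+\frac1{q'}$. Use Corollary 7 with $(r,r_1,r_2)=(q',q,\bar q)$, and then Hölder's inequality in time with (2.2).

*Case II: $p+1\le\sigma<p+\frac32$ and $\sigma>\frac n2$.* Take $(a_0,b_0)=(\infty,2)$ and $(r,r_1,r_2)=(2,2,\infty)$, and use $H^\sigma\subset L^\infty$.

*Case III: $p+1\le\sigma<p+\frac32$ and $\sigma\le\frac n2$.* Here $\sigma>2$ and $n\ge5$. Put
$$\theta=\max\Big\{0,\ (p-1)\Big(\frac n2-\sigma\Big)-1-\frac p2\Big\}.$$
Since $\sigma\ge s_c$, we have $(p-1)(\frac n2-\sigma)\le2$. In particular $\theta=0$ if $p\ge2$. We have
$$\sigma+\theta<p+\frac32,\qquad\theta\le\frac12-\frac2{n+1}.\tag{4.2}$$
The first inequality follows from $(*)$ if $\theta>0$, and is assumed if $\theta=0$. For the second, use $(p-1)(\frac n2-\sigma)\le2$ when $p-1\ge\frac4{n+1}$, and $(p-1)(\frac n2-\sigma)\le\frac{2n}{n+1}$ otherwise.

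Define
$$\begin{aligned}
\frac1{a_0}&=\theta,&\frac1{b_0}&=\frac12-\frac{2\theta}{n-1},\qquad\text{so that }\gamma_0=\frac{n+1}{n-1}\theta,\\
\frac1{a_1}&=\frac12,&\frac n{b_1}&=\frac{n-3}2+\gamma_0,\\
\frac1{a_2}&=\min\Big\{\frac12,\frac{1/2-\theta}{p-1}\Big\},&\frac n{b_2}&=\min\Big\{\frac{n-3}2,\frac{3/2+\theta}{p-1}\Big\}.
\end{aligned}$$
The pair $(a_0,b_0)$ is admissible. Admissibility of $(a_1,b_1)$ is the second inequality in (4.2). The pair $(a_2,b_2)$ is admissible because $\frac12-\frac1{b_2}\ge\frac3{2n}\ge\frac1{n-1}$. We include these last two pairs in $S$.

We have $\gamma_1=1-\gamma_0$, so $s=\sigma-\gamma_1$. Also $\gamma_2\le\sigma$. Indeed, either $\frac n{b_2}=\frac{n-3}2$ and $\gamma_2\le\frac32$, or
$$(p-1)\Big(\frac n{b_2}+\frac1{a_2}\Big)=\min\Big\{1+\frac p2+\theta,\ 2\Big\}\ge(p-1)\Big(\frac n2-\sigma\Big).$$
Thus $S$ controls $L^{a_1}B^s_{b_1}$ and $L^{a_2}L^{b_2}$. The definitions give
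$$\frac1{a_1}+\frac{p-1}{a_2}\le\frac1{a_0'},\qquad\frac1{b_1}+\frac{p-1}{b_2}\le\frac1{b_0'}.$$
Finally, $s<p+\frac1{b_0'}$ is the first inequality in (4.2). Corollary 7 and Hölder's inequality in time prove (4.1).

Now fix $z$. Consider the functions supported in $\{|x-z|\le5-e^{-t}\}$ with $\|\phi\|_S\le C\|\chi_zU\|_{\mathcal H^\sigma}$, where $C$ is a large constant. By Fatou's lemma this set is complete in the $L^q$ metric. By (2.4) and (4.1), the Duhamel map with data $\chi_zU$ preserves it. By (2.5) and (2.2), the map is a contraction. Its fixed point $\phi_z$ satisfies
$$\|\vec\phi_z-\vec\phi_{z,\rm lin}\|_{C\mathcal H^\sigma}\lesssim\|\chi_zU\|^p_{\mathcal H^\sigma}.$$

By Lemma 3, the restrictions of the $\phi_z$ to $[0,1]\times B(z,2)$ agree on overlaps and define a solution $\phi$. Taking suprema in $z$ gives the stated bounds. Integrating in $z$, with (2.6) and dominated convergence, gives $\phi\in\mathcal X$ and $\vec\phi\in C\mathcal H^\sigma$. ∎

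## 5. Global existence and decay for $\sigma>\frac12$

**Proof of Theorem 1(a) for $\sigma>\frac12$.** Let $U_k$ be the data of $\phi^{[k]}$ at time $0$. As long as $\|U_k\|_{\sigma,\rm ul}$ is small, Proposition 8 extends $\phi$ to $[k,k+1]$ and gives
$$U_{k+1}=T_1U_k+V_k,\qquad\|V_k\|_{\sigma,\rm ul}\lesssim\|U_k\|_{\sigma,\rm ul}^p.$$
Hence $U_k=T_kU+\sum_{j<k}T_{k-1-j}V_j$. By Lemma 5, the numbers $\alpha_k=e^{\delta k}\|U_k\|_{\sigma,\rm ul}$ satisfy
$$\alpha_k\le C\varepsilon+C\sum_{j<k}e^{-(p-1)\delta j}\alpha_j^p.$$
For small $\varepsilon$, induction gives $\alpha_k\le2C\varepsilon$ for all $k$. The solution is therefore global, and it is unique by Lemma 3. Moreover,
$$\varepsilon_k:=\|\phi^{[k]}\|_{\mathcal Z}^{p-1}\lesssim(\varepsilon e^{-\delta k})^{p-1}.\tag{5.1}$$
∎

**Proof of Theorem 1(b).** Put $\mathcal E_w(t)=\|\langle\xi\rangle^\beta E_w(t,\xi)\|_{L^2_\xi}$. This controls $\|\vec w(t)\|_{\mathcal H^\beta}$ and is equivalent to it at $t=0$.

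Fix $k$ and let $\omega_j=e^{-nk/2}2^{j\beta}\langle2^je^{-k}\rangle^{-1/2}$. These weights increase geometrically:
$$1<2^{\beta-1/2}\le\omega_{j+1}/\omega_j\le2^\beta.$$
By Plancherel's theorem, uniformly in $k$ and $t\in[0,1]$,
$$\mathcal E_w(k+t)^2\approx\sum_j\omega_j^2\|(Q_j\vec w)^{[k]}(t)\|^2_{\mathcal H^{1/2}}.\tag{5.2}$$
Set
$$d_j=\|(Q_j\vec\phi)^{[k]}(0)\|_{\mathcal H^{1/2}},\qquad x_j=\|(Q_j\phi)^{[k]}\|_{\mathcal X},\qquad y_j=\|(Q_jF(\phi))^{[k]}\|_{\mathcal Y}.$$
These numbers are finite. Choose $s\in(\beta,p)$. By (2.7), and by case 1 of Lemma 6 for the norms $\mathcal X,\mathcal Y,\mathcal Z$ composed with $w\mapsto w^{[k]}$,
$$x_j\lesssim d_j+y_j,\qquad\omega_jy_j\lesssim\varepsilon_k\sum_{i\le j}2^{-(s-\beta)(j-i)}\omega_ix_i.$$
Take $\ell^2$ norms over $j\le J$, absorb the small term, and let $J\to\infty$. We obtain $\|(\omega_jy_j)\|_{\ell^2}\lesssim\varepsilon_k\mathcal E_\phi(k)$.

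Let $\psi_k$ solve $L\psi_k=1_{[k,k+1]}F(\phi)$ with zero data. Then
$$\mathcal E_{\psi_k}(t)\lesssim\varepsilon_ke^{-\kappa(t-k)}\mathcal E_\phi(k)\qquad(t\ge k).$$
For $t\le k+1$ this follows from (2.7) and (5.2), and afterwards from Lemma 4. Since $\phi=\phi_{\rm lin}+\sum_k\psi_k$,
$$e^{\kappa t}\mathcal E_\phi(t)\lesssim\mathcal E_\phi(0)+\sum_{k<t}\varepsilon_ke^{\kappa k}\mathcal E_\phi(k).$$
By (5.1), $\sum\varepsilon_k\lesssim1$. The discrete Gronwall inequality finishes the proof. ∎

## 6. The endpoint $\sigma=\frac12$

Lemma 5 gives no decay at this regularity. We replace it by a global space-time estimate on the cones
$$\Omega_z=\{t\ge0,\ |x-z|<e^{-t}\}.$$
In this section all space-time norms use $dV$. The slices of $\Omega_z$ have constant measure with respect to $e^{nt}dx$.

**Lemma 9.** Let $q'\le r\le q$. If $L\phi=R$, $\vec\phi(0)=U$ and $R$ vanishes outside $\Omega_z$, then
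$$\|\phi\|_{L^q(\Omega_z)}\lesssim\|U\|_{\mathcal H^{1/2}}+\|R\|_{L^r(\Omega_z)}.$$

*Proof. The case $r=q'$.* Put $t_j=j\log2$ and $c_j=\|\Delta_jU\|_{\mathcal H^{1/2}}+\|\Delta_jR\|_{L^{q'}}$. The Littlewood–Paley and Minkowski inequalities give
$$\|c\|_{\ell^2}\lesssim\|U\|_{\mathcal H^{1/2}}+\|R\|_{L^{q'}}.$$
In the variables (2.1), $|\phi|^qdV=|u|^qd\tau\,dx$ and $|R|^{q'}dV=|\tilde R|^{q'}d\tau\,dx$. So (2.3) gives
$$\|\Delta_j\phi\|_{L^q([0,t_j]\times\mathbb R^n)}\lesssim c_j,\qquad\|\Delta_j\vec\phi(t_j)\|_{L^2\times L^2}\lesssim2^{-jn/2}c_j.$$
The first bound and the Littlewood–Paley inequality show that $\sum_j1_{t<t_j}\Delta_j\phi$ has $L^q$ norm $O(\|c\|_{\ell^2})$.

By the second bound, the Fourier transform of $\Delta_j\vec\phi(t_j)$ has $L^1$ norm $O(c_j)$. That of $\Delta_jR(s)$ has $L^1$ norm $O(2^{jn}\|R(s)\|_{L^1(dx)})$. Apply Lemma 4 and Duhamel's formula from time $t_j$, and sum in $j$:
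$$\sum_{t_j\le t}\|\Delta_j\phi(t)\|_\infty\lesssim\sum_{t_j\le t}e^{-\kappa(t-t_j)}c_j+\int_0^te^{-\kappa(t-s)}e^{ns}\|R(s)\|_{L^1(dx)}\,ds.$$
By Hölder's inequality on the slices and Young's inequality in time, the right side has $L^q(dt)$ norm $O(\|c\|_{\ell^q}+\|R\|_{L^{q'}})$. This settles the case $r=q'$.

*The case $r=q$.* By the first case we may assume $U=0$. Let $\psi_k$ be the solution with zero data and source $R_k=1_{[k,k+1)}R$. The function $R_k^{[k]}$ is supported in a unit cylinder. So the energy estimate bounds $\vec\psi_k^{\,[k]}$ in $C([0,1];\mathcal H^1)$ by $C\|R_k\|_{L^q}$. Lemma 5 with $\sigma=1$, together with (2.5) and finite propagation speed, gives for some $\delta>0$
$$\|\psi_k\|_{L^q(\Omega_z\cap\{l\le t\le l+1\})}\lesssim e^{-\delta(l-k)}\|R_k\|_{L^q}\qquad(l\ge k).$$
Young's inequality on $\ell^q$ proves the claim. The remaining values of $r$ follow by interpolation. ∎

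**Proof of Theorem 1(a) for $\sigma=\frac12$.** The condition $s_c\le\frac12$ means $p\le q-1$. Thus $\bar q=q$ and $q'\le q/p\le q$. We have
$$\|F(\phi)-F(\psi)\|_{q/p}\lesssim(\|\phi\|_q+\|\psi\|_q)^{p-1}\|\phi-\psi\|_q.$$
Lemma 9 with $r=q/p$ and the contraction principle therefore give a solution on each $\Omega_z$, with
$$\|\phi_z\|_{L^q(\Omega_z)}\lesssim\|\chi_zU\|_{\mathcal H^{1/2}}.$$
Each $\Omega_z$ contains the backward light cone of each of its points. By Lemma 3, these solutions glue to a global weak solution $\phi$.

The last bound and (2.6) give $\phi^{[k]}\in\mathcal X\cap\mathcal Z$ for every $k$. Hence $F(\phi)^{[k]}\in\mathcal Y$, and (2.7) gives $\vec\phi\in C([0,\infty);\mathcal H^{1/2})$. ∎

## 7. Nonexistence below $\sigma_*$: proof of Theorem 1(c)

We may assume $\sigma\ge0$. Suppose $\phi$ is a global weak solution with data $(f,0)$. Let $\psi\ge0$ be a test function with $|L\psi|\le\Lambda\psi^{1/p}$. By (1.2) and Young's inequality,
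$$-\int f\,\psi_t(0)\,dx\le\Lambda^{p'}\iint_{\operatorname{supp}\psi}dV.\tag{7.1}$$
All cutoffs below are $l$-th powers of nonnegative smooth cutoffs, with an integer $l\ge2p'$. The derivatives of order at most two of such a cutoff are bounded by a multiple of its $p$-th root.

**The case $\sigma<s_c$.** Take $\psi=\Psi(Nt,Nx)$, where $\Psi$ is a compactly supported cutoff with $\Psi_t(0,\cdot)\not\equiv0$. Then $\Lambda\lesssim N^2$, and the right side of (7.1) is $O(N^{2p'-n-1})$. For
$$f=-AN^{2/(p-1)}\Psi_t(0,Nx),$$
the left side equals $cAN^{2p'-n-1}$ with $c>0$. So (7.1) fails for a large fixed $A$ and all large $N$. On the other hand, $\|f\|_{H^\sigma}\lesssim AN^{\sigma-s_c}\to0$.

**The case $\sigma<\frac12$.** Take a nonzero cutoff $a$ supported in $(1,2)$. Take a cutoff $b$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
$$\vartheta=N(|x|-e^{-t}),\qquad\psi=a(\vartheta)\,b(t-\log N).$$
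The terms containing $a''$ cancel in $L\psi$, and direct calculation gives
$$L\psi=b\Big((n-1)\frac{e^{-t}}{|x|}\,\vartheta a'+m^2a\Big)+(b''+nb')a+2Ne^{-t}a'b'.$$
On the support of $\psi$ we have $e^{-t}\le|x|\lesssim e^{-t}$. Also $Ne^{-t}\le1$ wherever $b'\ne0$. Hence $\Lambda\lesssim1$, and
$$\iint_{\operatorname{supp}\psi}dV\lesssim\int_0^{1+\log N}e^{nt}e^{-(n-1)t}N^{-1}\,dt\lesssim1.$$
For $f=-Aa'(N(|x|-1))$, the left side of (7.1) is
$$AN\int a'(N(|x|-1))^2\,dx\ge cA.$$
Again (7.1) fails for a large fixed $A$ and all large $N$. Interpolation between $L^2$ and $H^1$ gives $\|f\|_{H^\sigma}\lesssim AN^{\sigma-1/2}\to0$. ∎

## 8. Nonexistence at and above $\sigma^*$: proof of Theorem 1(d)

Now $p$ is not an even integer. Fix an integer $M>p+2$, and let $D_h$ be the difference operator in $x_1$. We use two facts about functions on $\mathbb R$.

**(A)** If $0<\alpha<M$, then $\|D_h^Mw\|_\infty=o(h^\alpha)$ as $h\to0$, uniformly for $w$ in a compact subset of $H^{\alpha+1/2}(\mathbb R)$. Indeed, Cauchy–Schwarz on the Fourier side gives the bound $Ch^\alpha\|w\|_{H^{\alpha+1/2}}$, and the assertion follows by density of Schwartz functions.

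**(B)** Neither $D_1^M|y|^p$ nor $D_1^M(y|y|^p)$ vanishes identically. In each difference, exactly one term fails to be smooth near $y=0$.

### The case $\sigma\ge p+\frac52$

Take $U=(\varepsilon x_1\chi,0)$, and suppose an $\mathcal H^\sigma$-solution exists. By Lemma 3 applied to its translates, it depends only on $(t,x_1)$ near the origin. The one-dimensional Sobolev embedding shows that it is $C^1$ there, so $\phi=\varepsilon x_1+o(t+|x_1|)$.

By (A), the functions $\phi_h(t,y)=h^{-p-2}(D_h^M\phi)(ht,hy)$ tend to zero locally uniformly. They satisfy
$$(\partial_t^2-e^{-2ht}\partial_y^2+nh\partial_t+m^2h^2)\phi_h=h^{-p}(D_h^M|\phi|^p)(ht,hy).$$
The left side tends to zero in distributions on $t>0$. The right side tends to $\varepsilon^pD_1^M|y|^p$. This contradicts (B).

### The case $p+\frac32\le\sigma<p+\frac52$

We construct a local solution whose zero set is a null hyperplane. In (2.1) put $\xi=x_1+\tau-1$ and $\eta=x_1-\tau+1$. For functions of $(\tau,x_1)$, equation (1.1) becomes
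$$u_{\xi\eta}=\alpha_1u+\alpha_2|u|^p,\qquad\alpha_1=\frac\mu{4\tau^2},\quad\alpha_2=-\frac14\tau^{(n-1)(p-1)/2-2}.$$
The coefficients are analytic in $(\xi,\eta)$ near $0$. We solve
$$u=\varepsilon\xi+\int_0^\xi\!\!\int_0^\eta(\alpha_1u+\alpha_2|u|^p)$$
in the form $u=\varepsilon\xi\,\Phi(\xi,\eta,|\xi|^p)$ with $\Phi>0$. It suffices to solve
$$\Phi(\xi,\eta,z)=1+\eta\int_0^1\!\!\int_0^1\mathcal N[\Phi](\lambda\xi,\lambda'\eta,\lambda^pz)\,d\lambda\,d\lambda',\qquad\mathcal N[\Phi]=\alpha_1\xi\Phi+\varepsilon^{p-1}\alpha_2z\Phi^p.\tag{8.1}$$
Consider the holomorphic functions with $\sup|\Phi-1|\le\frac12$ on a small polydisc about $0\in\mathbb C^3$. The right side of (8.1) is a contraction of this set, uniformly for $0<\varepsilon\le1$. Its fixed point is real and positive at real points.

Since $\Phi(\xi,0,z)=1$, we can write $\Phi=\Phi(\xi,\eta,0)+\eta z\Phi_1$ with $\Phi_1$ holomorphic. Differentiating (8.1) gives
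$$\Phi_1(0)=\frac{\varepsilon^{p-1}\alpha_2(0)}{p+1}\ne0.$$
We have thus found a $C^2$ solution
$$u=\varepsilon\xi\,\Phi(\xi,\eta,0)+\varepsilon\,\eta\,\xi|\xi|^p\,\Phi_1(\xi,\eta,|\xi|^p).\tag{8.2}$$

At $t=0$ we have $\xi=\eta=x_1$. The first term of (8.2) is analytic and of size $O(\varepsilon)$. The Cauchy data $(w_0,w_1)$ of the second term satisfy, for all $k$ and small $x_1\neq0$,
$$|w_0^{(k)}|\lesssim_k\varepsilon|x_1|^{p+2-k},\qquad|w_1^{(k)}|\lesssim_k\varepsilon|x_1|^{p+1-k}.$$
A dyadic decomposition in $|x_1|$ shows that they lie locally in $H^\sigma\times H^{\sigma-1}$, because $\sigma<p+\frac52$. Multiply the data of $\tau^{(n-1)/2}u$ by a fixed cutoff in $\mathbb R^n$ with small support, equal to $1$ near $0$. This gives compactly supported $U$ with $\|U\|_{\mathcal H^\sigma}\lesssim\varepsilon$.

By Lemma 3, any $\mathcal H^\sigma$-solution with data $U$ equals $\tau^{(n-1)/2}u$ near the origin. Fix a small $t>0$ and put $\eta_0=2(1-e^{-t})$. On this time slice $\eta=\eta_0+\xi$, so (8.2) reads
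$$u=(\text{analytic function of }\xi)+c\,\xi|\xi|^p+o(|\xi|^{p+1}),\qquad c=\varepsilon\eta_0\Phi_1(0,\eta_0,0)\ne0.$$
Hence $h^{-p-1}D_h^Mu$, evaluated at $\xi=hy$, tends to $c\,D_1^M(y|y|^p)$. By (A) and (B), $u$ is not in $H^{p+3/2}$ near $\xi=0$. This contradicts $\phi(t)\in H^\sigma$ and completes the proof of Theorem 1. ∎

## References

[B1] D. Baskin, *A Strichartz estimate for de Sitter space*, arXiv:0909.2696.

[B2] D. Baskin, *Strichartz estimates on asymptotically de Sitter spaces*, Ann. Henri Poincaré 14 (2013).

[BM] G. Bourdaud, Y. Meyer, *Fonctions qui opèrent sur les espaces de Sobolev*, J. Funct. Anal. 97 (1991).

[ER] M. R. Ebert, M. Reissig, *Regularity theory and global existence of small data solutions to semi-linear de Sitter models with power non-linearity*, Nonlinear Anal. Real World Appl. 40 (2018); arXiv:1703.09838.

[GY] A. Galstian, K. Yagdjian, *Global in time existence of self-interacting scalar field in de Sitter spacetimes*, arXiv:1602.03897.

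[HV] P. Hintz, A. Vasy, *Semilinear wave equations on asymptotically de Sitter, Kerr–de Sitter and Minkowski spacetimes*, Anal. PDE 8 (2015).

[K] D. Kateb, *On the boundedness of the mapping $f\mapsto|f|^\mu$, $\mu>1$, on Besov spaces*, Math. Nachr. 248/249 (2003).

[KT] M. Keel, T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998).

[LS] H. Lindblad, C. D. Sogge, *On existence and scattering with minimal regularity for semilinear wave equations*, J. Funct. Anal. 130 (1995).

[MP] E. Mitidieri, S. I. Pohozaev, *A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities*, Proc. Steklov Inst. Math. 234 (2001).

[N] M. Nakamura, *The Cauchy problem for semi-linear Klein–Gordon equations in de Sitter spacetime*, J. Math. Anal. Appl. 410 (2014).

[NY] M. Nakamura, T. Yoshizumi, *The Cauchy problem for semi-linear Klein–Gordon equations in Friedmann–Lemaître–Robertson–Walker spacetimes*, arXiv:2411.02872.

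[PT] B. Pineau, M. A. Taylor, *On the optimal Sobolev threshold for evolution equations with rough nonlinearities*, arXiv:2505.14966.

[SW] K. Shao, C. Wang, *Global solutions with small initial data to semilinear wave equations with energy supercritical powers*, arXiv:2211.01594.

[V] A. Vasy, *Microlocal analysis of asymptotically hyperbolic and Kerr–de Sitter spaces*, Invent. Math. 194 (2013).

[Y1] K. Yagdjian, *Global existence of the scalar field in de Sitter spacetime*, J. Math. Anal. Appl. 396 (2012).

[Y2] K. Yagdjian, *Global existence of the self-interacting scalar field in the de Sitter universe*, arXiv:1706.07703.
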